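\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bd}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title[Common Priors without Compactness]{Existence of Common Priors in Type Spaces without Compactness}
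\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper characterizes countably additive common priors by the absence of trade in type spaces that need be neither compact nor countable. On every standard Borel or analytic state space, a common prior exists if and only if no countable collection of bets with bounded total expected losses is favorable to every player at every state. Examples show that a single bet, even an unbounded one, cannot replace the collection, and that the characterization fails on coanalytic state spaces.
\end{abstract}

\maketitle

\section{Introduction}

The common prior assumption refers to an ex ante stage that, in most models of incomplete information, never takes place. One would therefore like to express it through what the players are willing to do once they know their types. The agreement and no-trade theorems \citep{Au76,MS82,SG83} give a necessary condition: under a common prior, no bounded zero-sum bet is \emph{agreeable}, in the sense of offering every player a positive expected gain at every state. On a finite state space, this condition is also sufficient \citep{Mo94,Sa98a,BN99,Fe00}.

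For infinite state spaces, a converse has been available only in special cases. \citet{Fe00} and \citet{He06} proved it for compact spaces with continuous beliefs, and \citet{Fe00} showed by a countable example that it is false in general. On countable spaces, \citet{He14} related agreeable bets to improper priors, and \citet{LS14} characterized common priors by a condition that weighs expected gains against expected losses. Two results cover arbitrary spaces, but both change the notion being characterized. \citet{HP22} allow the prior to be finitely additive, and \citet{HP25} characterize a form of consistency that need not be represented by a prior. To our knowledge, the problem of characterizing countably additive common priors by trade has remained open beyond the compact and countable cases. These cases leave out types that range over the real line, beliefs that depend discontinuously on types, and general Borel belief-closed subsets of the universal type space of \citet{MZ85}.

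In this paper, we solve the problem for all standard Borel state spaces and, more generally, all analytic ones. Beliefs are only required to be measurable. The notion of trade that we use is a \emph{book}: a countable collection of bounded bets whose expected losses have a bounded sum. Our main result says that a common prior exists if and only if no book is agreeable. When there is no common prior, some book is worth exactly one to every player at every state, and its total expected loss can be made arbitrarily small. Books also determine the bounds that common priors place on expectations, and they yield a general version of the full-support theorem of \citet{Mo94}.\footnote{Allowing controlled expected losses is an idea of \citet{LS14}. Countable collections of bets appear in Dutch book arguments for the countable additivity of one agent's beliefs \citep[e.g.,][]{Wi99}, and a uniform bound on losses is the usual admissibility condition in arbitrage theory \citep[e.g.,][]{DS94}.}

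The result is sharp in two respects. There is a Polish type space with continuous beliefs that has no common prior and no agreeable bet, even among unbounded ones. Hence no class of single bets can characterize common priors. There is also a coanalytic type space that has no common prior and no agreeable book.

Following \citet{Sa98b}, we regard a common prior as a measure that is invariant under several Markov kernels. We show that a bounded function integrates to zero under all such measures exactly when it is the sum of a series of coboundaries whose absolute values have a bounded sum. This is an analogue for Markov kernels of the theorem of \citet{Na90}, which characterizes the Borel automorphisms that have no invariant probability measure. That theorem was extended to countable Borel equivalence relations by \citet{BK96} and to cocycles on them by \citet{Mi20}; see \citet{Ch21} for the related theory of equidecomposable functions. In a type space, countable equivalence relations correspond to beliefs with countable supports. Our argument needs no such restriction and does not use these theorems.

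Section \ref{sec:model} defines type spaces, bets, and books. Section \ref{sec:main} contains the characterization, its consequences, and the two counterexamples. The longer proofs and the supporting lemmas are collected in the appendices.

\subsubsection*{Preliminaries}
We write $\N=\{1,2,\ldots\}$, $a^+=\max\{a,0\}$, and $a^-=\max\{-a,0\}$. A subset of a Polish space is \emph{analytic} if it is a continuous image of a Polish space, and \emph{coanalytic} if its complement is analytic. A measurable space is \emph{standard Borel}, \emph{analytic}, or \emph{coanalytic} if it is isomorphic to a Borel, analytic, or coanalytic subset of a Polish space, with the relative Borel $\sigma$-algebra. Every standard Borel space is analytic. Measures are countably additive unless we say otherwise.

For a measurable space $X$, let $\Bd(X)$ be the space of bounded measurable real functions with the supremum norm $\|\cdot\|$. A \emph{Markov kernel} $P$ on $X$ assigns to each $x$ a probability measure $P(x,\cdot)$ on $X$, measurably in $x$. It acts on $\Bd(X)$ by $Ph(x)=\int h(y)P(x,dy)$. For a measure $p$, we write $p(h)=\int h\,dp$. A \emph{mean} is a positive linear functional $\mu$ on $\Bd(X)$ with $\mu(1)=1$, or equivalently, a finitely additive probability. The supremum of an empty set of nonnegative numbers is zero.

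\section{Type Spaces and Trade}\label{sec:model}

\subsection{States and Beliefs}

Let $I$ be a finite set of at least two players, and let $(\Omega,\cF)$ be a non-empty measurable space with $\cF$ countably generated. The beliefs of player $i$ are given by a Markov kernel $t_i$ on $\Omega$. The \emph{type} of player $i$ at $\omega$ is the event
\[
\Pi_i(\omega)=\{\omega'\in\Omega: t_i(\omega',\cdot)=t_i(\omega,\cdot)\}.
\]
We call $(\Omega,\cF,(t_i)_{i\in I})$ a \emph{type space} if the players are certain of their own types, that is, $t_i(\omega,\Pi_i(\omega))=1$ for all $i$ and $\omega$. Writing $E_ih(\omega)=\int h(\omega')t_i(\omega,d\omega')$, we then have $E_iE_i=E_i$.

\begin{assumption}[State Space]\label{as:analytic}
The measurable space $(\Omega,\cF)$ is analytic.
\end{assumption}

This covers the usual product model, in which a state lists a payoff parameter and one type for each player, all taken from standard Borel spaces.

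\begin{definition}[Common Prior]
A probability measure $p$ on $\Omega$ is a \emph{common prior} if $p(E_ih)=p(h)$ for all $i\in I$ and $h\in\Bd(\Omega)$.
\end{definition}

If $F$ belongs to the $\sigma$-algebra generated by $t_i$, then $t_i(\omega,B\cap F)=1_F(\omega)t_i(\omega,B)$ for all $B\in\cF$. Thus $p$ is a common prior exactly when each $t_i$ is a regular conditional probability of $p$ given the type of player $i$.

\subsection{Bets and Books}

\begin{definition}[Bet]
A \emph{bet} is a profile $f=(f_i)_{i\in I}$ of functions in $\Bd(\Omega)$ with $\sum_i f_i=0$. It is \emph{agreeable} if $E_if_i(\omega)>0$ for all $i$ and $\omega$.
\end{definition}

In the examples, where all beliefs have finite support, we also consider \emph{unbounded bets}. These are defined in the same way, with arbitrary real measurable functions $f_i$.

\begin{definition}[Book]
A \emph{book} is a sequence of bets $(f^k)_{k\in\N}$ whose \emph{total expected loss}
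\[
L=\sup_{i\in I,\ \omega\in\Omega}\ \sum_{k}\bigl(E_if_i^k(\omega)\bigr)^-
\]
is finite. Its \emph{value} to player $i$ at $\omega$ is
\[
W_i(\omega)=\sum_k E_if_i^k(\omega)\in[-L,\infty].
\]
The book is \emph{agreeable} if $W_i(\omega)>0$ for all $i$ and $\omega$.
\end{definition}

The value of a book does not depend on the order of its bets, and a book with finitely many nonzero bets has the same value as their sum. Note that the definition adds up expected gains. It does not require the realized payments to be summable, and Example \ref{ex:rotation} shows that this cannot be required. The no-trade theorem extends to books.

\begin{lemma}\label{lem:notrade}
If $p$ is a common prior, then every book satisfies $\sum_i p(W_i)=0$. In particular, no book is agreeable.
\end{lemma}

\begin{proof}
Since $\sum_k p((E_if_i^k)^-)\le L$, we may integrate term by term to obtain $p(W_i)=\sum_k p(f_i^k)$ in $(-\infty,\infty]$. Summing over the players gives $\sum_k p(\sum_i f_i^k)=0$.
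\end{proof}

The next example, of the kind studied by \citet{Fe00} and \citet{LS14}, explains the definition.

\begin{example}[A Chain of Types]
Let $\Omega=\N$ and fix weights $m_k>0$. Put $C_1=\{1\}$ and $C_k=\{k-1,k\}$ for $k\ge2$. The types of player $1$ are the sets $C_k$ with $k$ odd, those of player $2$ are the sets $C_k$ with $k$ even, and beliefs on each $C_k$ are proportional to the weights. A common prior exists if and only if $\sum_k m_k<\infty$.

Write a possibly unbounded bet as $f_1(k)=-f_2(k)=(-1)^{k+1}x_k/m_k$, and set $x_0=m_0=0$ and $a_k=m_{k-1}+m_k$. The expected gain of type $C_k$ is $(x_k-x_{k-1})/a_k$. Hence the bet is agreeable if and only if $0<x_1<x_2<\cdots$.

If $m_k=1/k$, there is no common prior and no bounded agreeable bet. To obtain an agreeable book, choose disjoint finite sets $J_l\subset\{l+1,l+2,\ldots\}$ with $\sum_{k\in J_l}a_k\ge 2a_l$. In the $l$th bet, let $x$ rise by $a_l$ at $l$ and return to zero through decrements at $k\in J_l$ that are proportional to $a_k$. This bet is bounded. It gives type $C_l$ an expected gain of one and costs each type $C_k$, $k\in J_l$, at most $1/2$. The resulting book has $L\le 1/2$ and $W_i\ge1/2$.

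If $m_k=2^{-k}$, there is a common prior, but the unbounded bet with $x_k=k$ is agreeable, as in the two-envelope paradox. Cutting it into bets on single states gives a sequence of bounded bets whose expected gains have a positive sum for every type. Thus Lemma \ref{lem:notrade} fails without the requirement $L<\infty$.
\end{example}

\section{Existence of Common Priors}\label{sec:main}

The usual proof of the converse to the no-trade theorem separates two convex sets. Without compactness, the separating functional is only finitely additive, and a type space may have many finitely additive common priors but no countably additive one. Our task is to find one book that exposes the failure of countable additivity in all of them at once.

We work in a slightly more general setting. Let $X$ be a non-empty measurable space and let $(P_i)_{i\in I}$ be a non-empty finite or countable family of Markov kernels on $X$. The space of \emph{coboundaries} is
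\[
V=\operatorname{span}\{h-P_ih: h\in\Bd(X),\ i\in I\}.
\]
A mean or a finite measure is \emph{invariant} if it vanishes on $V$. Let $\cM$ be the set of invariant means and $\cP\subset\cM$ the set of invariant probability measures. For nonnegative $g\in\Bd(X)$, put
\[
s(g)=\sup_{p\in\cP}p(g).
\]

\begin{proposition}\label{prop:exhaust}
Suppose that $X$ is standard Borel. For every nonnegative $g\in\Bd(X)$ and $\eps>0$, there are functions $0=g_0\le g_1\le\cdots$ in $\Bd(X)$ that converge to $g$ at every point and satisfy
\[
\mu(g_k)\le s(g)+\eps\qquad\text{for all }\mu\in\cM\text{ and all }k.
\]
\end{proposition}

For one invariant mean, such a sequence can be obtained from the decomposition of \citet{YH52}. The point of the proposition is that the same sequence works for all of them. The proof is in Appendix \ref{app:proofs}. It runs a Markov chain that picks one of the kernels at random in each step, and computes the lower asymptotic frequency of each cell of a countable partition. As the partition is refined, sums of these frequencies decrease to a countably additive measure of mass at most one. Outside a negligible set of starting points, this measure is invariant. The maximal ergodic lemma then turns bounds on lower frequencies into bounds that hold under every invariant mean. Finally, the sequence is corrected on the negligible set.

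Let $V_\sigma$ be the set of pointwise sums $\sum_k v_k$ with $v_k\in V$ and $\sum_k|v_k|$ bounded.

\begin{theorem}[Invariant Measures and Coboundaries]\label{thm:kernels}
Suppose that $X$ is analytic, and let $g\in\Bd(X)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p(g)=0$ for all $p\in\cP$ if and only if $g\in V_\sigma$.
\item $p(g)\le0$ for all $p\in\cP$ if and only if $g\le v$ for some $v\in V_\sigma$.
\item If $\cP=\varnothing$, then for every $\eps>0$ there are $v_k\in V$ with $\sum_kv_k=1$ and $\sum_kv_k^-\le\eps$ everywhere.
\end{enumerate}
\end{theorem}

This theorem is also proved in Appendix \ref{app:proofs}. We add a coboundary to each increment $g_k-g_{k-1}$ from Proposition \ref{prop:exhaust}, so that the modified increments fit together under a constant close to $s(g)$. Iteration removes the remaining error. With one kernel and $g=1$, part (i) gives a necessary and sufficient condition for a Markov chain to have a stationary distribution, without irreducibility or continuity assumptions.

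\subsection{Main Results}

We apply Theorem \ref{thm:kernels} with $X=\Omega$ and $P_i=t_i$, so that $\cP$ is the set of common priors. Coboundaries give rise to bets as follows.

\begin{lemma}\label{lem:bets}
Let $v_k\in V$ with $\sum_k|v_k|$ bounded, and let $v=\sum_kv_k$. Then there is a book with $W_i=E_iv$ for all $i$ and $L\le\|\sum_kv_k^-\|$.
\end{lemma}

\begin{proof}
Write $v_k=\sum_i(h_i^k-E_ih_i^k)$ and set $f_i^k=v_k-|I|(h_i^k-E_ih_i^k)$. Then $\sum_if_i^k=0$, and $E_if_i^k=E_iv_k$ because $E_iE_i=E_i$. The claims follow from dominated convergence and $(E_iv_k)^-\le E_i(v_k^-)$.
\end{proof}

\begin{theorem}[Characterization of Common Priors]\label{thm:main}
Under Assumption \ref{as:analytic}, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is no common prior.
\item For every $\eps>0$, there is a book with $L\le\eps$ and $W_i(\omega)=1$ for all $i$ and $\omega$.
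\item There is an agreeable book.
\item There is a sequence of bets $(f^k)$ such that $\inf_{i,k,\omega}E_if_i^k(\omega)>-\infty$ and
\[
\liminf_{k\to\infty}E_if_i^k(\omega)>0\qquad\text{for all }i\text{ and }\omega.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:kernels}(iii) and Lemma \ref{lem:bets} show that (i) implies (ii), which implies (iii). The partial sums of an agreeable book satisfy (iv). If (iv) holds and $p$ is a common prior, then Fatou's lemma gives the contradiction
\[
0<p\Bigl(\liminf_k\sum_iE_if_i^k\Bigr)\le\liminf_kp\Bigl(\sum_if_i^k\Bigr)=0.\qedhere
\]
\end{proof}

Condition (iv) involves no infinite sums. By (ii), in the absence of a common prior there are ordinary bounded bets from which no type ever expects to lose more than $\eps$, and along which the expected gain of every type tends to one.

When common priors exist, books determine the restrictions that they place on expectations.

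\begin{theorem}[Expectations under Common Priors]\label{thm:duality}
Let Assumption \ref{as:analytic} hold and let $g\in\Bd(\Omega)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p(g)=0$ for every common prior $p$ if and only if some book has $W_i=E_ig$ for all $i$.
\item $p(g)\le0$ for every common prior $p$ if and only if some book has $W_i\ge E_ig$ for all $i$.
\end{enumerate}
Consequently, if a common prior exists, then $\sup_{p\in\cP}p(g)$ is the smallest constant $c$ for which some book satisfies $c+W_i\ge E_ig$ for all $i$.
\end{theorem}

\begin{proof}
The books are provided by Theorem \ref{thm:kernels} and Lemma \ref{lem:bets}. The converse implications follow from Lemma \ref{lem:notrade}, since $\sum_ip(E_ig)=|I|p(g)$. For the last claim, apply (ii) to $g-c$.
\end{proof}

Call a book \emph{acceptable} if $W_i\ge0$ for all $i$ and $W_i(\omega)>0$ for some $i$ and $\omega$. On finite spaces, \citet{Mo94} showed that there is no acceptable bet if and only if some common prior gives every type positive probability. \citet{HP25} showed that, on general infinite spaces, the absence of acceptable bets cannot be read off from the set of common priors. For books on analytic spaces, it can.

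\begin{corollary}
Under Assumption \ref{as:analytic}, there is no acceptable book if and only if every type of every player has positive probability under some common prior.
\end{corollary}

\begin{proof}
Suppose that an acceptable book has $W_i(\omega)>0$. The function $W_i$ is constant on $\Pi_i(\omega)$, and by Lemma \ref{lem:notrade} it vanishes almost everywhere under each common prior. Hence $\Pi_i(\omega)$ is null under each common prior. Conversely, if $\Pi_i(\omega)$ is null under each common prior, then Theorem \ref{thm:duality}(i) with $g=1_{\Pi_i(\omega)}$ gives an acceptable book.
\end{proof}

\subsection{Limits of the Characterization}

Both counterexamples use the following construction. Let $T$ be a measurable bijection, with measurable inverse, of a subset $Y$ of a Polish space. Put $\Omega(Y)=Y\times\{1,2\}$. The types of player $1$ are the sets $\{(y,1),(y,2)\}$, those of player $2$ are the sets $\{(y,2),(Ty,1)\}$, and each type regards its two states as equally likely. A measure on $\Omega(Y)$ is a pair $(p_1,p_2)$ of measures on $Y$. It is invariant under $t_1$ when $p_1=p_2$, and under $t_2$ when $p_1=p_2\circ T^{-1}$. Thus $\Omega(Y)$ has a common prior if and only if $Y$ carries a $T$-invariant probability measure.

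Let $\T=\R/\Z$ and fix an irrational number $\alpha$. Type spaces built from irrational rotations appear in \citet{LS11} and \citet{HL17}. The latter paper observes that trade may be possible on each common knowledge component without being possible on the whole space.

\begin{example}[No Single Bet Suffices]\label{ex:rotation}
Let $Ty=y+\alpha$ on $\T$. Take a dense $G_\delta$ set $G\subset\T$ of Lebesgue measure zero, and let $Y=\bigcap_{k\in\Z}T^kG$. Then $\Omega(Y)$ is Polish and beliefs are weakly continuous. There is no common prior, because Lebesgue measure is the only $T$-invariant probability measure on $\T$.

Suppose that $f$ is a possibly unbounded agreeable bet, and put $a(y)=f_1(y,1)$. Agreeability gives $a(y)>-f_1(y,2)>a(Ty)$ for all $y\in Y$. Hence the Borel sets
\[
Y_q=\{y\in Y:a(Ty)<q<a(y)\},\qquad q\in\Q,
\]
cover $Y$, and each meets every orbit at most once. Since $Y$ is comeager, some $Y_q$ is comeager in an open arc $J$. Choose $k\ge1$ with $J\cap T^kJ\ne\varnothing$. Both $Y_q$ and $T^kY_q$ are comeager in $J\cap T^kJ$, so they intersect, which is a contradiction.

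By Theorem \ref{thm:main}, this space has an agreeable book. Its payments cannot be summable at every state, since their sum would be an agreeable bet, possibly unbounded.
\end{example}

\begin{proposition}\label{prop:coanalytic}
There is a two-player type space with a coanalytic state space that has neither a common prior nor an agreeable book.
\end{proposition}

The proof, in Appendix \ref{app:proofs}, selects at most one orbit from each of a continuum of circles. The selection is made so that every invariant Borel set containing it carries an invariant probability measure. An agreeable book would extend to such a Borel set, contrary to Lemma \ref{lem:notrade}.

\appendix

\section{Omitted Proofs}\label{app:proofs}

Until the proof of Theorem \ref{thm:kernels}, the space $X$ is standard Borel. Fix weights $\lambda_i>0$ with $\sum_i\lambda_i=1$, and define
\[
P=\sum_i\lambda_iP_i,\qquad A_n=\frac1n\sum_{j=0}^{n-1}P^j,\qquad Dh=\liminf_{r\to\infty}A_{2^r}h\quad(h\in\Bd(X)).
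\]
Means are norm continuous, so $\mu(Ph)=\mu(h)$ for $\mu\in\cM$. Call $c\in\Bd(X)$ \emph{superharmonic} if $Pc\le c$. By Fatou's lemma and the bound $\|PA_nh-A_nh\|\le2\|h\|/n$, each $Dh$ is superharmonic. The operator $D$ is monotone, positively homogeneous, and superadditive, and it commutes with the addition of constants. In particular,
\begin{equation}\label{eq:super}
\sum_lDh_l\le D\Bigl(\sum_lh_l\Bigr)
\end{equation}
for countably many nonnegative functions $h_l\in\Bd(X)$ with bounded sum.

For a Borel set $B$, let $\rho(B)=\sup_{\mu\in\cM}\mu(1_B)$. A set is \emph{negligible} if, for every $\eps>0$, it is covered by countably many Borel sets $N_l$ with $\sum_l\rho(N_l)\le\eps$. Countable unions of negligible sets are negligible, and negligible sets are null under each $p\in\cP$.

The first lemma is a uniform version of the mean ergodic theorem for coboundaries.

\begin{lemma}\label{lem:averages}
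For $h\in\Bd(X)$ and $i\in I$, we have $A_{2^r}(h-P_ih)\to0$ outside a negligible set.
\end{lemma}

\begin{proof}
Fix $\mu\in\cM$. Let $H$ be the Hilbert space obtained from $\Bd(X)$ with the semi-inner product $\langle f,f'\rangle=\mu(ff')$, and denote its norm by $\|\cdot\|_H$. Each $P_j$ induces a contraction on $H$, since $\mu((P_jf)^2)\le\mu(P_j(f^2))=\mu(f^2)$. Let $Q_j$ be its adjoint, so that $Q=\sum_j\lambda_jQ_j$ is the adjoint of $P$.

For a unit vector $z\in H$, put $f=n^{-1}\sum_{j<n}Q^jz$. Then $\|f\|_H\le1$ and $\|f-Qf\|_H\le2/n$. As $\langle f,f-Q_jf\rangle\ge0$ for all $j$,
\[
\|f-Q_if\|_H^2\le2\langle f,f-Q_if\rangle\le\frac2{\lambda_i}\langle f,f-Qf\rangle\le\frac4{\lambda_in}.
\]
Since $\langle A_n(h-P_ih),z\rangle=\langle h,f-Q_if\rangle$, we obtain
\[
\mu\bigl((A_n(h-P_ih))^2\bigr)\le\frac{4\|h\|^2}{\lambda_in}.
\]
The bound does not depend on $\mu$. Hence the sets $N_r=\{|A_{2^r}(h-P_ih)|>1/r\}$ satisfy $\rho(N_r)\le4\|h\|^2r^22^{-r}/\lambda_i$. These numbers are summable, so $\limsup_rN_r$ is negligible.
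\end{proof}

Let $\cJ$ be the linear space of all $\theta\in\Bd(X)$ such that $\mu(\theta v)=0$ for all $\mu\in\cM$ and $v\in V$. For $\theta\in\cJ$ and $\mu\in\cM$, we also have $\mu(\theta Ph)=\mu(\theta h)$ for all $h\in\Bd(X)$.

\begin{lemma}\label{lem:multiplier}
If $c$ is superharmonic and $\chi:\R\to\R$ is Lipschitz, then $\chi\circ c\in\cJ$.
\end{lemma}

\begin{proof}
Let $\Gamma(x)=\int(c(y)-c(x))^2P(x,dy)$. Then
\[
0\le\Gamma=P(c^2)-c^2+2c(c-Pc)\le P(c^2)-c^2+2\|c\|(c-Pc).
\]
Thus, for $\mu\in\cM$, we have $\mu(\Gamma)=0$, and $\mu(\Gamma^{1/2})=0$ by the Cauchy--Schwarz inequality. Let $\theta=\chi\circ c$ and let $K$ be a Lipschitz constant for $\chi$. Since $P_i(x,\cdot)\le P(x,\cdot)/\lambda_i$,
\[
|P_i(\theta h)-\theta P_ih|\le K\|h\|(\Gamma/\lambda_i)^{1/2}.
\]
Therefore $\mu(\theta P_ih)=\mu(P_i(\theta h))=\mu(\theta h)$.
\end{proof}

\begin{lemma}\label{lem:hopf}
Let $u\in\Bd(X)$ be nonnegative and let $\delta>0$. There are Borel sets $B_1\subset B_2\subset\cdots$, whose union has a negligible complement, such that
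\[
\mu(\theta u1_{B_k})\le\mu(\theta Du)+\delta
\]
for all $k$, all $\mu\in\cM$, and all $\theta\in\cJ$ with $0\le\theta\le1$.
\end{lemma}

\begin{proof}
We use the proof of Hopf's maximal ergodic lemma given by \citet{Ga65}. Put $c=Du$, $f=c+\delta-u$, and $S_n=\sum_{j<n}P^jf$, with $S_0=0$. Let $F_k=\max_{0\le n\le k}S_n$ and $B_k=\{F_k>0\}$. For $1\le n\le k$, we have $S_n=f+PS_{n-1}\le f+PF_k$. Hence $F_k-PF_k\le f$ on $B_k$. Outside $B_k$, we have $F_k-PF_k\le0$. It follows that
\[
\mu(\theta f1_{B_k})\ge\mu(\theta(F_k-PF_k))=0.
\]
Since $c\ge0$, this gives the stated inequality.

For each $j$, the function $c-P^jc$ is nonnegative and is annihilated by $\cM$. Thus $\rho(\{c-P^jc>1/l\})=0$ for all $j$ and $l$, and the union of these sets is negligible. At any point outside this union, $S_n/n=c+\delta-A_nu$ for all $n$. By the definition of $c$, this is positive for some $n$, so the point lies in some $B_k$.
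\end{proof}

Fix a nonnegative $g\in\Bd(X)$. By Lemma \ref{lem:coding}, we may identify $X$ with a closed subset of $\N^\N$ so that $g$ is continuous and $P_i1_U$ is lower semicontinuous for all $i$ and all open $U\subset X$. Let $\cC_n$ be the partition of $X$ according to the first $n$ coordinates. We call its members, which are non-empty and clopen, \emph{cells}. For a cell $C$, put $g_C=\sup_Cg$, and define
\[
M_n=\sum_{C\in\cC_n}g_C\,D1_C.
\]
By \eqref{eq:super}, $\|g\|\ge M_1\ge M_2\ge\cdots\ge0$. By monotone convergence, each $M_n$ is superharmonic.

\begin{lemma}\label{lem:measure}
We have $\lim_nM_n\le s(g)$ outside a negligible set.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:averages}, every $x$ outside a negligible set satisfies
\begin{equation}\label{eq:good}
D(P_i1_C)(x)=D1_C(x)\qquad\text{for all $i$ and all cells $C$}.
\end{equation}
Fix such an $x$. For $C\in\cC_l$ and $n\ge l$, put
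\[
m_n(C)=\sum_{C'\in\cC_n,\ C'\subset C}D1_{C'}(x).
\]
By \eqref{eq:super}, $m_n(C)$ decreases in $n$ to a limit $m(C)\le D1_C(x)$. For $n>l$, the number $m_n(C)$ is the sum of $m_n(C')$ over the cells $C'\in\cC_{l+1}$ contained in $C$. The terms are dominated by the summable family $D1_{C'}(x)$, so the same identity holds for $m$. Give mass zero to the cylinders of $\N^\N$ that miss $X$. By Kolmogorov's extension theorem, $m$ extends to a Borel measure on $\N^\N$ of total mass at most one. It is carried by $X$ because $X$ is closed.

Let $h\ge0$ be bounded and lower semicontinuous on $X$. The functions $h_n=\sum_{C\in\cC_n}(\inf_Ch)1_C$ increase to $h$, and by \eqref{eq:super},
\[
\int h_n\,dm\le\sum_{C\in\cC_n}(\inf_Ch)D1_C(x)\le Dh(x).
\]
Therefore $\int h\,dm\le Dh(x)$. Taking $h=P_i1_{C'}$ and using \eqref{eq:good}, we get $\int P_i1_{C'}\,dm\le D1_{C'}(x)$ for every cell $C'$. Summing over the cells $C'\in\cC_n$ contained in a given cell $C$ and letting $n\to\infty$ yields
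\[
\int P_i1_C\,dm\le m(C).
\]
As $C$ ranges over $\cC_l$, both sides sum to $m(X)$. Hence equality holds for every cell, and $m$ is invariant by the $\pi$-$\lambda$ theorem. Thus either $m=0$, or $m=ap$ with $0<a\le1$ and $p\in\cP$. In both cases, $\int g\,dm\le s(g)$.

Finally, $M_n(x)\le\sum_{C\in\cC_l}g_Cm_n(C)$ for $n\ge l$. By dominated convergence, $\lim_nM_n(x)\le\sum_{C\in\cC_l}g_Cm(C)$. As $l\to\infty$, the right-hand side tends to $\int g\,dm$ because $g$ is bounded and continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exhaust}]
Write $s=s(g)$ and $\eta=\eps/4$. Choose a nonincreasing Lipschitz function $\chi:\R\to[0,1]$ that equals one on $(-\infty,s+\eta]$ and zero on $[s+2\eta,\infty)$. Put
\[
\theta_1=\chi\circ M_1,\qquad\theta_n=\chi\circ M_n-\chi\circ M_{n-1}\quad(n\ge2).
\]
These functions are nonnegative and belong to $\cJ$ by Lemma \ref{lem:multiplier}. Their sum is at most one, and by Lemma \ref{lem:measure} it equals one outside a negligible set. Since $\theta_n(x)>0$ implies $M_n(x)<s+2\eta$,
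\begin{equation}\label{eq:price}
\sum_n\theta_nM_n\le s+2\eta\qquad\text{everywhere}.
\end{equation}

Enumerate the pairs $(n,C)$ with $C\in\cC_n$ as $(n_l,C_l)$, $l\in\N$. Apply Lemma \ref{lem:hopf} to $u_l=g_{C_l}1_{C_l}$ with $\delta=\eta2^{-l}$, and call the resulting sets $B_k^l$. Define
\[
h_k=g\sum_{l\le k}\theta_{n_l}1_{C_l}1_{B_k^l}.
\]
Then $0\le h_1\le h_2\le\cdots\le g$, and $h_k\to g$ outside a negligible set $N$. For $\mu\in\cM$, Lemma \ref{lem:hopf} and \eqref{eq:price} give
\[
\mu(h_k)\le\sum_{l\le k}\mu\bigl(\theta_{n_l}u_l1_{B_k^l}\bigr)\le\mu\Bigl(\sum_{l\le k}\theta_{n_l}Du_l\Bigr)+\eta\le s+3\eta.
\]

It remains to obtain convergence on $N$. Cover $N$ by Borel sets $N_l$ with $\|g\|\sum_l\rho(N_l)\le\eta$, and set $g_k=\max\{h_k,\,g1_{N_1\cup\cdots\cup N_k}\}$. Then $g_k$ increases to $g$ everywhere, and $\mu(g_k)\le s+4\eta$ for all $\mu\in\cM$.
\end{proof}

\begin{lemma}\label{lem:flatten}
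For every nonnegative $g\in\Bd(X)$ and $\eps>0$, there are $v_k\in V$ such that
\[
\sum_k|v_k|\le g+s(g)+\eps\qquad\text{and}\qquad-\eps\le g-\sum_kv_k\le s(g)+\eps.
\]
\end{lemma}

\begin{proof}
Write $s=s(g)$ and $\eta=\eps/3$, and take $(g_k)$ from Proposition \ref{prop:exhaust} with $\eta$ in place of $\eps$. We construct inductively decompositions
\[
g_k-g_{k-1}=w_k+v_k+r_k
\]
with $v_k\in V$, $\|r_k\|\le\eta2^{-k}$, $w_k\ge0$, and $\sum_{j\le k}w_j\le s+2\eta$. Given the decompositions for $j<k$, let $c=s+2\eta-\sum_{j<k}w_j\ge0$. For every $\mu\in\cM$,
\[
\mu(c)=s+2\eta-\mu(g_{k-1})+\sum_{j<k}\mu(r_j)\ge s+\eta-\mu(g_{k-1})\ge\mu(g_k-g_{k-1}).
\]
Lemma \ref{lem:riesz} therefore gives the $k$th decomposition, with $0\le w_k\le c$. Summing over $k$, we find that $\sum_k|v_k|\le g+s+3\eta$ and that $g-\sum_kv_k=\sum_kw_k+\sum_kr_k$ takes values in $[-\eta,s+3\eta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernels}]
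By dominated convergence, every $p\in\cP$ vanishes on $V_\sigma$. This proves the ``if'' statements in (i) and (ii). For the remaining statements, apply Lemma \ref{lem:analytic} with $R=\{0\}$, $R=(-\infty,0]$, and $R=\varnothing$, respectively. Coboundaries on the larger space restrict to coboundaries on $X$, so we may assume that $X$ is standard Borel.

(i) Suppose that $\cP$ annihilates $g$ and that $\|g\|\le1$. Then $s(1+g)\le1$. Lemma \ref{lem:flatten}, applied to $1+g$ with $\eps=1/4$, gives $v=\sum_kv_k$ with $\sum_k|v_k|\le13/4$ and $-5/4\le g-v\le1/4$. The function $h=1/4-g+v$ takes values in $[0,3/2]$ and satisfies $s(h)\le1/4$. Applying the lemma to $h$ with $\eps=1/4$ gives $v'=\sum_kv_k'$ with $\sum_k|v_k'|\le2$ and $-1/4\le h-v'\le1/2$. The remainder
\[
g-(v-v')=\tfrac14-(h-v')
\]
has norm at most $1/2$ and is again annihilated by $\cP$. The absolute values of the coboundaries used so far sum to at most $6$. We rescale, repeat the argument with each successive remainder, and arrange all the terms in one sequence. This shows that every $g$ annihilated by $\cP$ has a representation
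\begin{equation}\label{eq:twelve}
g=\sum_kv_k,\qquad v_k\in V,\qquad\sum_k|v_k|\le12\|g\|.
\end{equation}

(ii) Put $c=Dg$. We first show that
\begin{equation}\label{eq:same}
p(\theta c)=p(\theta g)\qquad\text{for all }p\in\cP\text{ and all }\theta\in\cJ\text{ with }0\le\theta\le1.
\end{equation}
For this purpose, we may add a constant to $g$ and assume that $g\ge0$. Fatou's lemma gives $p(\theta c)\le\liminf_rp(\theta A_{2^r}g)=p(\theta g)$. The opposite inequality follows from Lemma \ref{lem:hopf} by letting $k\to\infty$ and then $\delta\to0$.

Now suppose that $p(g)\le0$ for all $p\in\cP$, and fix $p\in\cP$. By Lemma \ref{lem:multiplier}, $\theta=\min\{c^+,1\}$ belongs to $\cJ$. The measure $\theta\,dp$ is therefore invariant, so $p(\theta g)\le0$. By \eqref{eq:same}, $p(\theta c)\le0$, and hence $c\le0$ almost everywhere under $p$. Using \eqref{eq:same} with $\theta=1$, we get $p(g+c^-)=p(g)-p(c)=0$. By part (i), $g+c^-\in V_\sigma$, and this function dominates $g$.

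(iii) Let $\eta=\eps/7$. Since $s(1)=0$, Lemma \ref{lem:flatten} gives $v_k\in V$ with $\sum_k|v_k|\le1+\eta$ and $\|1-\sum_kv_k\|\le\eta$. As $\cP$ is empty, \eqref{eq:twelve} applies to the remainder. Merging the two series gives $\sum_kv_k=1$ and $\sum_k|v_k|\le1+13\eta$. Thus $\sum_kv_k^-\le13\eta/2\le\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coanalytic}]
We use facts (F6) and (F7) of Appendix \ref{app:aux}. Let $K=\{0,1\}^\N$, $Z=K\times\T$, and $T(z,y)=(z,y+\alpha)$. Take $K_0\subset K$ and $S,S'\subset K\times Z$ as in (F6). Let $Y_0$ be the set of $(z,y)\in Z$ such that
\[
z\in K_0,\qquad(z,y)\in S'_z,\qquad\text{and}\qquad(z,y')\notin S_z\ \text{ for all }y'\ne y.
\]
All three conditions are coanalytic. Since $S_z=S'_z$ for $z\in K_0$, the set $Y_0$ has at most one point over each $z$. It also meets the graph of every Borel function $\varphi:K\to\T$. Indeed, the graph equals $S_z$ for some $z\in K_0$, and then $(z,\varphi(z))\in Y_0$. Let $Y=\bigcup_{k\in\Z}T^kY_0$. This set is coanalytic and $T$-invariant, and its sections over $K$ are countable.

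A $T$-invariant probability measure on $Z$ is invariant under all rotations of the second coordinate, so it is the product of a measure on $K$ and Lebesgue measure. Coanalytic sets are universally measurable, so Fubini's theorem shows that $Y$ is null under every such measure. Hence $\Omega(Y)$ has no common prior.

Suppose that $\Omega(Y)$ has an agreeable book with total expected loss $L$. Extend each $f_1^k$ to a bounded Borel function on $\Omega(Z)$, and put $f_2^k=-f_1^k$. Let $G$ be the set of states at which both players satisfy $\sum_k(E_if_i^k)^-\le L$ and $\sum_kE_if_i^k>0$. It is Borel and contains $\Omega(Y)$. Therefore
\[
Y'=\{w\in Z:(T^kw,j)\in G\text{ for all }k\in\Z\text{ and }j=1,2\}
\]
is a $T$-invariant Borel set containing $Y$, and $\Omega(Y')$ has an agreeable book. By Lemma \ref{lem:notrade}, $Y'$ carries no invariant probability measure. Each section $Y'_z$ is thus Lebesgue null, since otherwise the normalized Lebesgue measure on $\{z\}\times Y'_z$ would be invariant. By (F7), the graph of some Borel function $K\to\T$ misses $Y'$. This contradicts $Y_0\subset Y'$.
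\end{proof}

\section{Auxiliary Results}\label{app:aux}

We use the following facts from \citet{Ke95}. For $A\subset Y\times Z$, we write $A_y=\{z:(y,z)\in A\}$. The Polish space of probability measures on a Polish space $Z$ is denoted by $\Delta(Z)$.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Any countable family of Borel sets in a Polish space consists of clopen sets in some finer Polish topology with the same Borel sets. An increasing sequence of Polish topologies with the same Borel sets generates a Polish topology with those Borel sets (13.1 and 13.3).
\item A Polish space with a base of clopen sets is homeomorphic to a closed subset of $\N^\N$ (7.8).
\item A measurable map from a subset of a measurable space into a non-empty standard Borel space extends to a measurable map on the whole space (12.2).
\item If $Y$ and $Z$ are Polish, $A\subset Y\times Z$ is analytic, and $r\in\R$, then the set $\{(p,y)\in\Delta(Z)\times Y:p(A_y)>r\}$ is analytic (29.26).
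\item Let $\Phi$ be a family of subsets of a Polish space $Z$ such that $\{y:A_y\in\Phi\}$ is coanalytic for every Polish $Y$ and every analytic $A\subset Y\times Z$. Then each analytic member of $\Phi$ is contained in a Borel member of $\Phi$ (the first reflection theorem, 35.10, applied to complements).
\item Let $Z$ be Polish and $K=\{0,1\}^\N$. There are a coanalytic set $K_0\subset K$, an analytic set $S\subset K\times Z$, and a coanalytic set $S'\subset K\times Z$ such that $S_z=S'_z$ for $z\in K_0$, and the sets $S_z$, $z\in K_0$, are exactly the Borel subsets of $Z$ (35.5).
\item If all sections over $K$ of a Borel subset of $K\times\T$ have positive Lebesgue measure, then the set contains the graph of a Borel function $K\to\T$ (18.7).
\end{enumerate}

In the lemmas below, the kernels $(P_i)_{i\in I}$ and the sets $V$, $\cM$, and $\cP$ are as in Section \ref{sec:main}.

\begin{lemma}\label{lem:coding}
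Let $X$ be standard Borel and $g\in\Bd(X)$. There is a Borel isomorphism of $X$ with a closed subset of $\N^\N$ under which $g$ is continuous and $P_i1_U$ is lower semicontinuous for every $i$ and every open $U\subset X$.
\end{lemma}

\begin{proof}
Let $\tau_0$ be a Polish topology that generates the $\sigma$-algebra of $X$. Let $\cA_0$ be a countable algebra of Borel sets containing a base of $\tau_0$ and the sets $\{g>q\}$ and $\{g<q\}$, $q\in\Q$. Given $\tau_l$ and $\cA_l$, use (F1) to choose a Polish topology $\tau_{l+1}\supset\tau_l$ with the same Borel sets in which all members of $\cA_l$ are clopen. Let $\cA_{l+1}$ be a countable algebra of Borel sets containing $\cA_l$, a base of $\tau_{l+1}$, and the sets $\{P_i1_A>q\}$ for $A\in\cA_l$, $i\in I$, and $q\in\Q$.

By (F1), the topology generated by all the $\tau_l$ is Polish and has the same Borel sets. The algebra $\cA=\bigcup_l\cA_l$ is a base of clopen sets for it. In this topology, $g$ is continuous and $P_i1_A$ is lower semicontinuous for $A\in\cA$. Every open set $U$ is an increasing union of members of $\cA$, so $P_i1_U$ is a supremum of lower semicontinuous functions. Fact (F2) completes the proof.
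\end{proof}

\begin{lemma}\label{lem:riesz}
Let $u,c\in\Bd(X)$ be nonnegative, with $\mu(u)\le\mu(c)$ for all $\mu\in\cM$. For every $\delta>0$, there are $w\in\Bd(X)$ and $v\in V$ such that $0\le w\le c$ and $\|u-w-v\|\le\delta$.
\end{lemma}

\begin{proof}
Otherwise, the Hahn--Banach theorem gives a continuous linear functional $\ell$ on $\Bd(X)$ with
\[
\ell(u)>\sup\{\ell(w+v):0\le w\le c,\ v\in V\}.
\]
Then $\ell$ vanishes on $V$, and the supremum equals $\ell^+(c)$, where $\ell^+$ is the smallest positive functional that dominates $\ell$. The positive functional $\ell^+\circ P_i$ dominates $\ell\circ P_i=\ell$, so it dominates $\ell^+$. Their difference is a positive functional that vanishes at $1$, and is therefore zero. Thus $\ell^+$ is zero or a positive multiple of a member of $\cM$. It follows that $\ell(u)\le\ell^+(u)\le\ell^+(c)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:analytic}
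Let $X$ be analytic, let $g\in\Bd(X)$, and let $R\subset\R$ be a Borel set with $p(g)\in R$ for all $p\in\cP$. Then $X$ is a subspace of a standard Borel space $X'$ that carries Markov kernels $P_i'$ and a function $g'\in\Bd(X')$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $g'|_X=g$, and $(P_i'h)|_X=P_i(h|_X)$ for all $i$ and all $h\in\Bd(X')$;
\item $p(g')\in R$ for every probability measure $p$ on $X'$ that is invariant under all $P_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $X$ as an analytic subset of a Polish space $Z$, and each $P_i(x,\cdot)$ as an element of $\Delta(Z)$. By (F3), the kernels extend to Markov kernels $P_i'$ on $Z$, and $g$ extends to some $g'\in\Bd(Z)$. Let $\cQ$ be the set of $p\in\Delta(Z)$ that are invariant under all $P_i'$ and satisfy $p(g')\notin R$. This set is Borel, because invariance can be tested on a countable generating algebra.

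Let $\Phi$ be the family of subsets of $Z$ that have outer measure less than one under every $p\in\cQ$. We have $X\in\Phi$. Indeed, a measure in $\cQ$ that gives $X$ outer measure one would induce a measure $p\in\cP$ with $p(g)\notin R$. If $Y$ is Polish and $A\subset Y\times Z$ is analytic, then
\[
\{y:A_y\notin\Phi\}=\{y:p(A_y)=1\text{ for some }p\in\cQ\}
\]
is analytic by (F4). Hence (F5) gives a Borel set $X_0\in\Phi$ containing $X$. Define
\[
X_{k+1}=\{z\in X_k:P_i'(z,X_k)=1\text{ for all }i\},\qquad X'=\bigcap_{k\ge0}X_k.
\]
By induction, each $X_k$ is Borel and contains $X$. Moreover, $P_i'(z,X')=1$ for $z\in X'$. The restrictions of $P_i'$ and $g'$ to $X'$ satisfy (a) by construction, and they satisfy (b) because $X'\subset X_0$ and $X_0\in\Phi$.
\end{proof}

\end{document}
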